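\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Stein-fillability of a family of genus one open books]{Stein-fillability and positivity for a family of genus one open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $p,q\geq 1$, the open book with one-holed torus page and monodromy $\tau_\delta\tau_\alpha^p\tau_\beta^{-q}$ supports a Stein-fillable contact structure if and only if its monodromy is positive, and that this happens exactly when $q\leq p+9$. In particular, the main theorem of arXiv:2405.07707, which asserts Stein-fillability for $p=5$ and all $q\geq 15$, is false for every such $q$. The non-positivity asserted in that theorem is correct, and we give a short proof of it using traces.
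\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the work of Giroux~\cite{Gir}, a contact structure on a closed oriented 3-manifold can be described by an open book $(\Sigma,\varphi)$. If $\varphi$ is \emph{positive}, that is, a product of positive Dehn twists about homotopically non-trivial curves, then the contact structure is Stein-fillable~\cite{LP,AO}. One may ask for which pages the converse holds. Equivalently, if $\Sigma_{g,n}$ has genus $g$ and $n\geq 1$ boundary components, one asks whether the inclusion
\begin{equation}
\label{eq:incl}
\tag{$\dagger$}
\Gamma^+_{g,n}\subset\Gamma^{\mathrm{Stein}}_{g,n}
\end{equation}
of the monoid of positive monodromies in the monoid of Stein-fillable ones is an equality.

Equality for $g=0$ is a theorem of Wendl~\cite{Wen}. Strictness was first found in genus two, by Wand~\cite{Wan} and by Baker, Etnyre and Van Horn-Morris~\cite{BEV}, and was extended by Brejevs and Wand~\cite{BW1} to all $g>0$ with $(g,n)\neq(1,1)$. For the one-holed torus, Lisca~\cite{Lis} showed that a monodromy witnessing strictness cannot give a Heegaard Floer $L$-space.

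Let $\alpha,\beta\subset\Sigma_{1,1}$ be simple closed curves meeting transversely in one point, and let $\delta$ be parallel to the boundary. For $p,q\in\mathbb Z$ put
\[
\varphi_{p,q}=\tau_\delta\tau_\alpha^p\tau_\beta^{-q},
\]
and let $(Y_{p,q},\xi_{p,q})$ be the contact manifold supported by $(\Sigma_{1,1},\varphi_{p,q})$. Theorem~1 of Brejevs and Wand~\cite{BW2} states that, for all $k\geq0$, the monodromy $\varphi_{5,15+k}$ is not positive while $\xi_{5,15+k}$ is Stein-fillable. This note began as a search for a simpler proof of that theorem. \emph{We do not give one, because the theorem is false.} We prove the following instead.

\begin{thm}
\label{thm:main}
For integers $p,q\geq1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $q\leq p+9$;
\item[(b)] $\varphi_{p,q}$ is positive;
\item[(c)] $(Y_{p,q},\xi_{p,q})$ is Stein-fillable;
\item[(d)] $(Y_{p,q},\xi_{p,q})$ has a Liouville filling.
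\end{enumerate}
\end{thm}

The statement of~\cite{BW2} becomes true if `Stein' is weakened to `strongly'.

\begin{cor}
\label{cor:main}
For every $k\geq0$, the monodromy $\tau_\delta\tau_\alpha^5\tau_\beta^{-(15+k)}$ is not positive, and the contact structure it supports is strongly fillable but not Stein-fillable.
\end{cor}

The proof in~\cite{BW2} applies a theorem of Min and Nonino~\cite{MN} on surgeries on the Whitehead link, but the link that arises is the mirror image of theirs; see Remark~\ref{rem:mirror}. The results of~\cite{BW1} are unaffected. We do not know whether~\eqref{eq:incl} is strict for $(g,n)=(1,1)$, which is Question~6.2 of~\cite{EV}; the examples of~\cite{BW2} do not decide it.

A single identity in the mapping class group gives both directions of Theorem~\ref{thm:main}. It factorises $\varphi_{p,q}$ positively when $q\leq p+9$. When $q\geq p+10$, it lets us embed any Liouville filling in a closed symplectic 4-manifold with torsion first Chern class and $b_2^-\geq20$, which is impossible by a theorem of Bauer and Li.

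The technique of restricting Liouville fillings by means of a cap with $c_1=0$ is due to Li, Mak and Yasui~\cite{LMY}. It was developed further by Sivek and Van Horn-Morris~\cite{SV} and, for branched covers of transverse knots, by Etnyre and Golla~\cite{EG}; our contribution is its application to this family. The manifolds $Y_{1,q}$ are negative surgeries on the figure-eight knot, whose fillability was studied by Conway and Min~\cite[Section~5]{CM}. The first strongly fillable contact manifolds without Stein fillings were found by Ghiggini~\cite{Ghi}.

\section{Preliminaries}
\label{sec:prelim}

We first collect the symplectic results that we use, and then fix our conventions for the one-holed torus. From now on $\Sigma=\Sigma_{1,1}$, and mapping classes are composed from right to left.

\subsection{Open books, fillings and caps}
\label{subsec:caps}

A \emph{Liouville filling} of $(Y,\xi)$ is a compact exact symplectic manifold $(W,d\lambda)$ with boundary $Y$ such that the Liouville field of $\lambda$ points outwards and $\xi=\ker\lambda|_Y$. Every Stein filling is a Liouville filling. A \emph{cap} of $(Y,\xi)$ is a compact symplectic manifold with concave contact boundary $(Y,\xi)$. After rescaling the filling and extending it by a piece of the symplectisation, a filling and a cap can be glued to a closed symplectic manifold.

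Let $c_1,\dots,c_n$ be non-separating curves on $\Sigma$, and let $W$ be a Liouville filling of the contact manifold supported by $(\Sigma,\varphi)$. Make the $c_i$ Legendrian on successive pages and attach Weinstein handles along them; the framings are $-1$ relative to the pages. The result is a Liouville filling $N$ of the contact manifold supported by $(\Sigma,\varphi\tau_{c_1}\cdots\tau_{c_n})$; see~\cite{Wei} and~\cite[Section~5]{Etn}. The curves lie in a thickened page $\Sigma\times I\subset\partial W$. A collar of this thickened page in $W$, together with the handles, forms a smooth submanifold
\[
L(c_1,\dots,c_n)\subset N.
\]
This is the total space of the Lefschetz fibration over the disc given by the factorisation $\tau_{c_1}\cdots\tau_{c_n}$.

To recognise the boundary of our cap we use a result of Caubel, N\'emethi and Popescu-Pampu.

\begin{thm}[{\cite[3.2 and 3.9]{CNP}}]
\label{thm:cnp}
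Let $(Z,o)\subset(\mathbb C^m,0)$ be an isolated surface singularity. Up to isotopy, the contact structure given by the complex tangencies of its link does not depend on the embedding. If $f\colon(Z,o)\to(\mathbb C,0)$ is holomorphic with an isolated singularity at $o$, then this contact structure is supported by the open book $\arg f$.
\end{thm}

The obstruction comes from two general facts about closed symplectic 4-manifolds.

\begin{thm}
\label{thm:closed}
Let $(X,\omega)$ be a closed connected symplectic 4-manifold.
\begin{enumerate}
\item[(i)] (Taubes~\cite{Tau}) If $b_2^+(X)\geq2$ and $c_1(X)\cdot[\omega]=0$, then $c_1(X)$ is torsion.
\item[(ii)] (Bauer~\cite[Corollary~1.2]{Bau}, Li~\cite{Li}) If $c_1(X)$ is torsion, then $b_2^+(X)\leq3$.
\end{enumerate}
\end{thm}

\subsection{Dehn twists on the one-holed torus}
\label{subsec:twists}

Write $A=\tau_\alpha$ and $B=\tau_\beta$. The mapping class group of $\Sigma$ is $\langle A,B\mid ABA=BAB\rangle$, and $\tau_\delta=(AB)^6$ is central~\cite{FM}. Every homotopically non-trivial simple closed curve is either non-separating or isotopic to $\delta$. The exponent sum is a homomorphism to $\mathbb Z$ that takes the value $1$ on twists about non-separating curves and $12$ on $\tau_\delta$.

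Choose the sign of the intersection pairing on $H_1(\Sigma)$ so that $\tau_c(v)=v+\langle c,v\rangle c$. Then $\tau_\delta$ acts trivially on $H_1(\Sigma)$, and
\begin{equation}
\label{eq:trace}
\operatorname{tr}\bigl(\tau_c^m\tau_{c'}^n\bigr)=2-mn\langle c,c'\rangle^2 .
\end{equation}
Orient $\alpha$ and $\beta$ so that $\langle\beta,\alpha\rangle=1$. For $j\in\mathbb Z$ let $\alpha_j=B^j(\alpha)$, and let $A_j=B^jAB^{-j}$ be the twist about $\alpha_j$. In homology,
\[
\alpha_j=\alpha+j\beta,\qquad\langle\alpha_i,\alpha_j\rangle=i-j,\qquad\langle\alpha_j,\beta\rangle=-1 .
\]

The next formula is standard. We include a proof because the sign of its second term matters.

\begin{lemma}
\label{lem:form}
The second homology of $L(c_1,\dots,c_n)$ consists of the vectors $x=(x_1,\dots,x_n)$ with $\sum x_ic_i=0$ in $H_1(\Sigma)$, and
\[
x\cdot x=-\sum_i x_i^2+\sum_{i<j}x_ix_j\langle c_i,c_j\rangle .
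\]
\end{lemma}

\begin{proof}
The first claim is read off from the handle decomposition. The square of $x$ is the framed self-linking number of the cycle $\sum x_ic_i$. This cycle bounds in $\Sigma\times I$, so we may compute after an orientation-preserving embedding of $\Sigma\times I$ in $S^3$. Let $V(u,v)$ be the linking number of $u$ with a copy of $v$ on a later page. Then
\[
x\cdot x=\sum_i x_i^2\bigl(V(c_i,c_i)-1\bigr)+2\sum_{i<j}x_ix_jV(c_i,c_j).
\]
We have $V(u,v)-V(v,u)=\varepsilon\langle u,v\rangle$ for a sign $\varepsilon$ independent of $u$ and $v$. Subtracting $V(\sum x_ic_i,\sum x_ic_i)=0$ therefore gives the stated formula, with a factor $\varepsilon$ in front of the second sum.

To determine $\varepsilon$, note that the factorisations $A\cdot B\cdot A_{-1}$ and $A\cdot A\cdot B$ differ by a Hurwitz move, so they define the same oriented 4-manifold. The generator of its second homology is $(1,-1,-1)$ in the first description and $(1,-1,0)$ in the second. The respective squares are $-3+\varepsilon$ and $-2$, so $\varepsilon=1$.
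\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We start with the non-positivity statement of~\cite{BW2}. It also follows from Theorem~\ref{thm:main}, but it has an elementary proof that needs no quasipositivity criterion.

\begin{lemma}
\label{lem:nonpos}
If $p\geq1$ and $q\geq p+10$, then $\varphi_{p,q}$ is not positive.
\end{lemma}

\begin{proof}
Otherwise $\varphi_{p,p+10}=\varphi_{p,q}B^{q-p-10}$ is positive too. Its exponent sum is $2$, so it is a product of two positive twists, and by~\eqref{eq:trace} its trace is at most $2$. But~\eqref{eq:trace} also shows that its trace is $2+p(p+10)$.
\end{proof}

The identity mentioned in the introduction is a rearrangement of the well-known star relation $\tau_\delta=(B^3A)^3$.

\begin{lemma}
\label{lem:identity}
For all $p,q\in\mathbb Z$ we have $\varphi_{p,q}=A_1A_{p+4}A_{p+7}B^{p+9-q}$.
\end{lemma}

\begin{proof}
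The element $B^3A$ is conjugate to $B^2AB=(BA)^2$, so $(B^3A)^3$ is conjugate to $\tau_\delta$. Since $\tau_\delta$ is central, it equals every conjugate of $(B^3A)^3$; in particular $\tau_\delta=BAB^3AB^3AB^2$. The braid relation gives $A^pBA=BAB^p$. Hence
\[
\varphi_{p,q}=A^p\tau_\delta B^{-q}=BAB^{p+3}AB^3AB^{2-q}=A_1A_{p+4}A_{p+7}B^{p+9-q}.\qedhere
\]
\end{proof}

Replacing $(p,q)$ by $(-p,-q)$, we obtain
\begin{equation}
\label{eq:dual}
\tau_\delta A^{-p}B^q=A_1A_{4-p}A_{7-p}B^r,\qquad r=q-p+9 .
\end{equation}
When $r\geq0$, let $L_{p,q}=L(\alpha_1,\alpha_{4-p},\alpha_{7-p},\beta,\dots,\beta)$, with $r$ copies of $\beta$, be the 4-manifold given by this factorisation.

\begin{lemma}
\label{lem:signature}
If $p,q\geq1$ and $r\geq0$, then $b_2^+(L_{p,q})=1$ and $b_2^-(L_{p,q})=r$.
\end{lemma}

\begin{proof}
We use real coefficients. By Lemma~\ref{lem:form}, a class is a vector $(x_1,x_2,x_3,y_1,\dots,y_r)$ with
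\[
x_1+x_2+x_3=0,\qquad x_1+(4-p)x_2+(7-p)x_3+\sum y_i=0 .
\]
By the first equation, the mixed terms $x_iy_j$ in its square cancel. The square is therefore
\[
-x_1^2-x_2^2-x_3^2+(p-3)x_1x_2+(p-6)x_1x_3-3x_2x_3-\sum y_i^2 .
\]
Solve the first equation by $(x_1,x_2,x_3)=(t,\,s-2t,\,t-s)$. The square becomes
\[
Q(s,t,y)=s^2-pt^2-\sum y_i^2,
\]
and the second equation becomes $3s-pt-\sum y_i=0$. Thus $H_2(L_{p,q})$ is the orthogonal complement of the vector $\kappa=(3,1,1,\dots,1)$ in $(\mathbb R^{r+2},Q)$. The form $Q$ has signature $(1,r+1)$, and $Q(\kappa)=9-p-r=-q<0$. Hence the complement has signature $(1,r)$.
\end{proof}

The last ingredient is a cap, which we cut out of a degenerate elliptic K3 surface.

\begin{lemma}
\label{lem:cap}
The contact manifold supported by $(\Sigma,\tau_\delta^2)$ has a connected cap $C$ with $c_1(C)=0$, containing closed surfaces $F$ and $S$ with $F\cdot F=0$ and $F\cdot S=1$.
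\end{lemma}

\begin{proof}
Consider the two families of plane cubics
\[
y^2=x^3+z^{12}\quad(z\in\mathbb C)\qquad\text{and}\qquad y'^2=x'^3+1\quad(z'\in\mathbb C),
\]
each cubic taken with its point at infinity. Glue them by $(x',y',z')=(z^{-4}x,\,z^{-6}y,\,z^{-1})$. The result $Z$ is a closed subvariety of a $\mathbb{CP}^2$-bundle over $\mathbb{CP}^1$, so it is projective. Away from the point $o=\{x=y=z=0\}$, the surface $Z$ is smooth and its projection to $\mathbb{CP}^1$ is a submersion. The form $dx/y$ is holomorphic and nowhere zero on the smooth part of each cubic. Therefore
\[
\frac{dx\wedge dz}{y}=-\frac{dx'\wedge dz'}{y'}
\]
trivialises the canonical bundle of $Z\setminus\{o\}$. Let $F$ be the fibre $z'=0$, and let $S$ be the section formed by the points at infinity. Both avoid $o$, and they satisfy $F\cdot F=0$ and $F\cdot S=1$.

Embed $Z$ in a projective space so that $o$ is the origin of an affine chart with coordinates $u$. Let $C$ be the complement in $Z$ of a small open ball about $o$, equipped with the Fubini--Study form. Then $c_1(C)=0$ and $F\cup S\subset C$. In the chart, the form has K\"ahler potential a positive multiple of $\log(1+|u|^2)$. The gradient of this potential on $Z\setminus\{o\}$ is a Liouville field pointing into $C$ along $\partial C$. So $C$ is a cap of the link of $o$, with the contact structure given by the complex tangencies.

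By Theorem~\ref{thm:cnp}, this contact structure is supported by the open book $\arg z$. Since $z^{12}=y^2-x^3$, the link is the 12-fold cyclic cover of $S^3$ branched along the right-handed trefoil, and $\arg z$ is the lift of the trefoil open book $\arg(y^2-x^3)$. The latter is $(\Sigma,AB)$, so its lift is $(\Sigma,(AB)^{12})=(\Sigma,\tau_\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:identity} shows that (a) implies (b), and the implications (b)$\Rightarrow$(c)$\Rightarrow$(d) were recalled above. Suppose that (d) holds and (a) fails. Then $(Y_{p,q},\xi_{p,q})$ has a Liouville filling $W$, and $r=q-p+9\geq19$.

The monodromy $\varphi_{p,q}$ is conjugate to $\tau_\delta B^{-q}A^p$, and
\[
(\tau_\delta B^{-q}A^p)(\tau_\delta A^{-p}B^q)=\tau_\delta^2 .
\]
Attach Weinstein handles to $W$ according to the positive factorisation~\eqref{eq:dual}. This gives a Liouville filling $N\supset L_{p,q}$ of the contact manifold supported by $(\Sigma,\tau_\delta^2)$. Gluing on the cap of Lemma~\ref{lem:cap}, we obtain a closed connected symplectic manifold $(X,\omega)$ with $X=N\cup C$.

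The classes of $F$ and $S$ span a plane of signature $(1,1)$, and both surfaces are disjoint from $L_{p,q}$. Lemma~\ref{lem:signature} thus gives
\[
b_2^+(X)\geq2\qquad\text{and}\qquad b_2^-(X)\geq r+1\geq20 .
\]
The class $c_1(X)$ vanishes on $C$, and $[\omega]$ vanishes on $N$. Their product therefore lifts to $H^4(X,N\cup C;\mathbb R)=0$, so $c_1(X)\cdot[\omega]=0$. By Theorem~\ref{thm:closed}, the class $c_1(X)$ is torsion and $b_2^+(X)\leq3$. Consequently
\[
0=c_1(X)^2=2\chi(X)+3\sigma(X)=4-4b_1(X)+5b_2^+(X)-b_2^-(X)\leq19-b_2^-(X),
\]
which contradicts $b_2^-(X)\geq20$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $p=5$ and $q=15+k$, so that $q\geq p+10$. By Lemma~\ref{lem:nonpos} and Theorem~\ref{thm:main}, only strong fillability remains to be proved. The class $A^pB^{-q}$ has trace $2+pq>2$, so it is pseudo-Anosov. It moves an essential arc disjoint from $\beta$ to the right and one disjoint from $\alpha$ to the left, so its fractional Dehn twist coefficient is $0$. Hence that of $\varphi_{p,q}$ is $1$.

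Honda, Kazez and Mati\'c~\cite{HKM} proved that an open book with connected binding and pseudo-Anosov monodromy of fractional Dehn twist coefficient at least $1$ supports a weakly fillable contact structure. On a rational homology sphere, weak fillability implies strong fillability~\cite{OO}. This applies here because $|H_1(Y_{p,q})|=|2-\operatorname{tr}\varphi_{p,q}|=pq$.
\end{proof}

We finish by locating the error in~\cite{BW2}. Nothing above depends on this remark.

\begin{rem}
\label{rem:mirror}
Write $\mathrm{Bor}(r_1,r_2,r_3)$ for surgery on the Borromean rings. The open book $(\Sigma,\mathrm{id})$ describes $\mathrm{Bor}(0,0,\infty)$, with the third component as binding and with $\alpha$ and $\beta$ as meridians of the other two. Composing a monodromy with $\tau_c^n$ performs $(-1/n)$-surgery on $c$ relative to the page. Hence $Y_{p,q}=\mathrm{Bor}(p,-q,-1)$ for all $p,q\in\mathbb Z$. Blowing down the third component presents $Y_{p,q}$ as $(p,-q)$-surgery on a Whitehead link, in agreement with~\cite{BW2}.

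The Whitehead link is chiral, however. The $(1,1)$-surgery on the link just obtained is $Y_{1,-1}$, with monodromy $(AB)^7$. This is the Brieskorn sphere of type $(2,3,7)$, which is not an $L$-space. Min and Nonino~\cite{MN} work with the Whitehead link that is an $L$-space link, and its surgeries $M(r_1,r_2)$ are $L$-spaces for all positive integers $r_1,r_2$~\cite{Liu}. The two links are therefore mirror images, and
\[
Y_{5,15+k}=-M(-5,15+k)=-M(15+k,-5).
\]
So the Stein-fillability theorem of~\cite{MN} applies to $Y_{5,15+k}$ with the \emph{opposite} orientation, and gives no information about $\xi_{5,15+k}$.
\end{rem}

\begin{thebibliography}{BW24}
\footnotesize

\bibitem[AO01]{AO} S.~Akbulut and B.~\"Ozba\u{g}c\i, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. 5 (2001), 319--334.

\bibitem[BEV12]{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012), 1--80.

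\bibitem[Bau08]{Bau} S.~Bauer, \emph{Almost complex 4-manifolds with vanishing first Chern class}, J. Differential Geom. 79 (2008), 25--32.

\bibitem[BW21]{BW1} V.~Brejevs and A.~Wand, \emph{Stein-fillable open books of genus one that do not admit positive factorisations}, arXiv:2103.13250.

\bibitem[BW24]{BW2} V.~Brejevs and A.~Wand, \emph{Stein-fillability and positivity in the mapping class group}, arXiv:2405.07707.

\bibitem[CNP06]{CNP} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact 3-manifolds}, Topology 45 (2006), 673--689.

\bibitem[CM20]{CM} J.~Conway and H.~Min, \emph{Classification of tight contact structures on surgeries on the figure-eight knot}, Geom. Topol. 24 (2020), 1457--1517.

\bibitem[Etn06]{Etn} J.~Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5 (2006), 103--141.

\bibitem[EG22]{EG} J.~Etnyre and M.~Golla, \emph{Symplectic hats}, J. Topol. 15 (2022), 2216--2269.

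\bibitem[EV15]{EV} J.~Etnyre and J.~Van Horn-Morris, \emph{Monoids in the mapping class group}, Geom. Topol. Monogr. 19 (2015), 319--365.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ghi05]{Ghi} P.~Ghiggini, \emph{Strongly fillable contact 3-manifolds without Stein fillings}, Geom. Topol. 9 (2005), 1677--1687.

\bibitem[Gir02]{Gir} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM 2002, Vol.~II, 405--414.

\bibitem[HKM08]{HKM} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary II}, Geom. Topol. 12 (2008), 2057--2094.

\bibitem[Li06]{Li} T.-J.~Li, \emph{Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006), Art. ID 37385.

\bibitem[LMY17]{LMY} T.-J.~Li, C.~Y.~Mak and K.~Yasui, \emph{Calabi--Yau caps, uniruled caps and symplectic fillings}, Proc. Lond. Math. Soc. 114 (2017), 159--187.

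\bibitem[Lis14]{Lis} P.~Lisca, \emph{Stein fillable contact 3-manifolds and positive open books of genus one}, Algebr. Geom. Topol. 14 (2014), 2411--2430.

\bibitem[Liu17]{Liu} Y.~Liu, \emph{$L$-space surgeries on links}, Quantum Topol. 8 (2017), 505--570.

\bibitem[LP01]{LP} A.~Loi and R.~Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. 143 (2001), 325--348.

\bibitem[MN23]{MN} H.~Min and I.~Nonino, \emph{Tight contact structures on a family of hyperbolic $L$-spaces}, arXiv:2311.14103.

\bibitem[OO99]{OO} H.~Ohta and K.~Ono, \emph{Simple singularities and topology of symplectically filling 4-manifold}, Comment. Math. Helv. 74 (1999), 575--590.

\bibitem[SV17]{SV} S.~Sivek and J.~Van Horn-Morris, \emph{Fillings of unit cotangent bundles}, Math. Ann. 368 (2017), 1063--1080.

\bibitem[Tau95]{Tau} C.~H.~Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

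\bibitem[Wan15]{Wan} A.~Wand, \emph{Factorizations of diffeomorphisms of compact surfaces with boundary}, Geom. Topol. 19 (2015), 2407--2464.

\bibitem[Wei91]{Wei} A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. 20 (1991), 241--251.

\bibitem[Wen10]{Wen} C.~Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010), 337--384.

\end{thebibliography}

\end{document}
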